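\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
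\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Art}{\mathbf{Art}}

\begin{document}

\title[Pairs with singular boundary]{Deformations and obstructions of pairs with singular boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective manifold or orbifold and $D$ a reduced divisor with $K_X+aD\sim_{\Q}0$, where $0\le a\le 1$. We consider all the infinitesimal deformations of $(X,D)$, including those which change the singularities of $D$. We prove that the differential graded Lie algebra controlling them is homotopy abelian if the minimal exponent of $D$ is at least $1+a$, and that this bound is optimal for every $a$. For $a>0$, the pair is unobstructed as soon as the bound holds outside a finite set, e.g., when $D\in|-mK_X|$ has arbitrary isolated singularities. On orbifolds, and for $a>0$, the bound is optimal for unobstructedness as well.
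\end{abstract}

\maketitle

\section*{Introduction}

By the Bogomolov-Tian-Todorov theorem, a projective manifold with torsion canonical bundle has unobstructed deformations. In \cite{Ia}, Iacono studied the same question for a pair $(X,D)$ with $D$ a \emph{smooth} divisor. Her main theorem says that the differential graded Lie algebra (DGLA) of the pair is homotopy abelian when the contraction with logarithmic forms of top degree is injective in cohomology. She obtained homotopy abelianity, and so unobstructedness, when $D\in|-mK_X|$ and when $X$ is Calabi-Yau; see also \cite{KKP,Sano}. In all these cases $K_X+aD\sim_\Q0$ for some $a\in[0,1]$.

For a simple normal crossing divisor with weights in $[0,1]$, the \emph{locally trivial} deformations are unobstructed by Katzarkov-Kontsevich-Pantev \cite[Section 4.3.3]{KKP}. The K\"ahler case is due to R.~Zhang (see \cite[Theorem 6.1]{Cao}), and related results are in \cite{LRW,FP}. Friedman \cite[Theorem 3.15]{Fr} allows $X$ to have isolated Du Bois complete intersection singularities away from $D$. None of these statements lets the singularities of $D$ deform. When they are allowed to, obstructions do appear: Felten, Petracci and Robins \cite{FPR} found them for normal crossing anticanonical divisors.

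Here we determine how singular $D$ can be. The answer is given by Saito's minimal exponent $\me(D)$, the negative of the largest root of the reduced Bernstein-Sato polynomial. It is infinite for smooth $D$, and $\min\{\me(D),1\}$ is the log canonical threshold. The next statement combines Corollary~\ref{cor.CY} and Theorem~\ref{thm.zero}.

\begin{theorems}
Let $X$ be a projective manifold or orbifold and $D$ a reduced divisor such that $K_X+aD\sim_\Q0$, with $a\in[0,1]\cap\Q$. If
\[ \me(D)\ge 1+a, \]
then the DGLA controlling all the deformations of $(X,D)$ is homotopy abelian. In particular, these deformations are unobstructed.
\end{theorems}

The singular locus of $D$ may have positive dimension. For instance, $D$ may have ordinary double points along a smooth subvariety of $X$ of codimension $4$ if $D\in|-K_X|$, and of codimension $3$ if $D\in|-mK_X|$ with $m\ge2$. We deduce the theorem from a criterion which needs no Calabi-Yau assumption and allows several divisors with different weights (Theorem~\ref{thm.main}). This criterion contains \cite[Theorem 4.1]{Ia} and, for positive weights, the normal crossing theorem of \cite{KKP}.

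If we only ask for unobstructedness, then finitely many points can be exempted from any hypothesis (Theorem~\ref{thm.obs} and Corollary~\ref{cor.finite}).

\begin{theorems}
Let $X$ be a projective manifold or orbifold and $D$ a reduced divisor such that $K_X+aD\sim_\Q0$, with $a\in(0,1]\cap\Q$. If $\me_x(D)\ge1+a$ for all but finitely many $x\in D$, then $(X,D)$ has unobstructed deformations. In particular, this holds for every reduced $D\in|-mK_X|$ with isolated singularities.
\end{theorems}

The closest earlier results concern singular Calabi-Yau varieties without boundary. Friedman and Laza \cite[Corollary 1.5]{FL} proved unobstructedness for $1$-Du Bois local complete intersections; for hypersurfaces this condition reads $\me\ge2$, which is our bound at $a=1$. Friedman \cite[Theorem 1.6]{Fr}, extending work of Namikawa and Imagi, treated isolated Du Bois complete intersection singularities when $H^1(\Oh)=0$. We borrow from that work the observation that, for isolated singularities, degeneration is needed in one cohomological degree only. In our theorem the isolated singularities need not be Du Bois, and $(X,aD)$ need not be log canonical.

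Both statements are sharp, in the following sense (Theorem~\ref{thm.sharp}).

\begin{theorems}
Let $a\in[0,1]\cap\Q$ and $\epsilon>0$.
\begin{enumerate}
\item There are a projective manifold $X$ and a reduced divisor $D$, with $K_X+aD\sim_\Q0$ and $\me(D)>1+a-\epsilon$, whose DGLA is not homotopy abelian.
\item If $a>0$, there are a projective orbifold $X$ and a reduced divisor $D$, with $K_X+aD\sim_\Q0$ and $\me(D)>1+a-\epsilon$, such that $(X,D)$ is obstructed.
\item For every $m\ge1$, there are a smooth projective fourfold $X$ and a divisor $D\in|-mK_X|$, smooth outside a curve, such that $(X,D)$ is obstructed.
\end{enumerate}
\end{theorems}

For $a>0$ the examples generalise a construction of Gross \cite{Gr}. We do not know whether the orbifold in (2) can be replaced by a manifold.

The proofs follow the Cartan homotopy method of \cite{IM,Ia}. Logarithmic vector fields only see locally trivial deformations, so we replace them by a two-term sheaf of DGLAs. This sheaf acts on a twisted de Rham complex on the $\Gm$-bundle of $\Oh_X(D)$. Integration along the fibres turns the first two steps of that complex into the first two steps of a pole order filtration. By the theory of Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP1,MP2}, these agree with the Hodge filtration exactly when $\me(D)\ge1+a$. The comparison by fibre integration is a version of a classical one in Dwork cohomology, see \cite{DMSS}, and twisted de Rham complexes were used for unobstructedness in \cite{KKP2}.

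Sections~\ref{sec.hodge} and~\ref{sec.dgla} collect what we need on Hodge ideals and on DGLAs. Section~\ref{sec.def} describes the DGLA of a pair, and Section~\ref{sec.obs} proves the results for positive weights. The case $a=0$ is reduced to these in Section~\ref{sec.zero}. The examples are in Section~\ref{sec.examples}.

\medskip
\noindent\textbf{Notation.} The ground field is $\C$. A \emph{projective orbifold} is a smooth connected proper Deligne-Mumford stack with trivial generic stabiliser and projective coarse space. Sheaves, deformations and invariants of singularities are taken on the stack, in the \'etale topology. Unless stated otherwise, $X$ is a projective orbifold of dimension $n$, e.g., a smooth projective variety, and $\Theta_X$ is its tangent sheaf. We write $\Art$ for the category of local Artinian $\C$-algebras with residue field $\C$, and $\m_A$ for the maximal ideal of $A\in\Art$.

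\section{Review of Hodge ideals}\label{sec.hodge}

Let $D_1,\dots,D_r$ be effective divisors on $X$, possibly reducible, whose sum $D$ is reduced. Fix $a_i\in(0,1]\cap\Q$ and set $\Delta=\sum a_iD_i$. We denote by $f_i$ a local equation of $D_i$ and put $f=f_1\cdots f_r$.

A \emph{root of $\Delta$} is a line bundle $N$ with an isomorphism $N^{\ell}\cong\Oh_X(\ell\Delta)$, for some $\ell>0$ such that all $\ell a_i$ are integers. For example, if $K_X+\Delta\sim_\Q0$, then $\omega_X^{-1}$ is a root. On $X\setminus D$ the bundle $N^\ell$ is trivialised, and so $\sM=N(*D)$ has a flat connection. \'Etale locally, $N$ has a generator, written $f^{-a}$, such that
\[ \nabla f^{-a}=-\sum_i a_i\frac{df_i}{f_i}\,f^{-a}. \]
Taking the direct image from the associated cyclic cover of $X\setminus D$ exhibits $\sM$ as a direct summand of the filtered $\mathcal{D}$-module of a mixed Hodge module \cite{MP1}. Its Hodge filtration vanishes in negative indices and defines the \emph{Hodge ideals} $I_k(\Delta)\subset\Oh_X$ by
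\[ F_k\sM=I_k(\Delta)\cdot N(kD),\qquad k\ge0 .\]
These ideals are local invariants of $\Delta$ and do not depend on $N$.

\begin{theorem}[Musta\c{t}\u{a}-Popa]\label{thm.MP}
On a smooth variety, the following hold.
\begin{enumerate}
\item $I_0(\Delta)=\Oh_X$ if and only if $(X,\Delta)$ is log canonical.
\item If $f_1,\dots,f_r$ are part of a system of coordinates, then $I_1(\Delta)=(f/f_1,\dots,f/f_r)$.
\item Hodge ideals commute with smooth pull back. If $H$ is a smooth hypersurface and $D|_H$ is a reduced divisor, then $I_k(\Delta|_H)\subset I_k(\Delta)\cdot\Oh_H$. Equality holds for $H$ general in a base point free system.
\item For $r=1$, we have $I_k(aD)_x=\Oh_{X,x}$ if and only if $\me_x(D)\ge k+a$.
\item Let $\mu$ be a log resolution of $(X,D)$ which is an isomorphism over $X\setminus D$ and makes the strict transform of $D$ smooth. If the exceptional divisors have coefficients $m_j$ in $\mu^*D$ and $k_j$ in the relative canonical divisor, then $\me(D)\ge\min_j (k_j+1)/m_j$.
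\end{enumerate}
\end{theorem}

\begin{proof}
For (1)--(3) see \cite{MP1}, in particular Theorem A. Items (4) and (5) are \cite[Corollaries C and D]{MP2}.
\end{proof}

Let $J\subset\Oh_X$ be the ideal locally generated by $f/f_1,\dots,f/f_r$. Thus $J\cdot N(D)=\sum_iN(D_i)$, and $J=\Oh_X$ if $r=1$.

\begin{lemma}\label{lem.inclusion}
We always have $I_1(\Delta)\subset J$.
\end{lemma}

\begin{proof}
The statement is local. On $X\times\mathbb{A}^r$, with coordinates $u_i$ on the second factor, the functions $f_i-u_i$ have independent differentials. Apply Theorem~\ref{thm.MP}(2) to $\sum a_i\operatorname{div}(f_i-u_i)$, and then restrict successively to $u_1=0,\dots,u_r=0$. The support stays reduced at each step, so Theorem~\ref{thm.MP}(3) gives the inclusion.
\end{proof}

\begin{definition}\label{def.1lc}
The pair $(X,\Delta)$, with its decomposition $\Delta=\sum a_iD_i$, is \emph{$1$-log canonical} at a point if $I_0(\Delta)=\Oh_X$ and $I_1(\Delta)=J$ near that point. We also set $\sQ=(J/I_1(\Delta))\otimes\Oh_X(D)$.
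\end{definition}

\begin{example}\label{ex.1lc}
For $r=1$ this is the notion of \cite{MP2}, and it means $\me_x(D)\ge1+a$. For any $r$, the pair is $1$-log canonical wherever the $D_i$ are smooth and meet transversally.
\end{example}

Let $\sR=(\Omega^*_X\otimes\sM,\nabla)$ be the de Rham complex, in degrees $0,\dots,n$. We use the subcomplexes
\begin{align*}
\sF_0&=\big[\,\Omega^n_X\otimes F_0\sM\,\big], &
\sF_1&=\big[\,\Omega^{n-1}_X\otimes F_0\sM\to\Omega^n_X\otimes F_1\sM\,\big],\\
\sP_0&=\big[\,\Omega^n_X\otimes N\,\big], &
\sP_1&=\big[\,\Omega^{n-1}_X\otimes N\to\Omega^n_X\otimes \textstyle\sum_iN(D_i)\,\big].
\end{align*}
By Lemma~\ref{lem.inclusion} we have $\sF_k\subset\sP_k$, with equality for $k=0,1$ on the $1$-log canonical locus.

\begin{theorem}[Saito]\label{thm.strict}
For $k=0,1$, the map $\HH^*(X,\sF_k)\to\HH^*(X,\sR)$ is injective.
\end{theorem}

\begin{proof}
For a projective manifold, this is the strictness of the Hodge filtration on the direct image of a mixed Hodge module to a point \cite{Sa1}, which is inherited by filtered direct summands.

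An orbifold $X$ is a quotient stack \cite[Theorem 2.18]{EHKV}. The proof of \cite[Theorem 2.1]{KV} then gives a finite flat surjection $g\colon X'\to X$ from a projective manifold, obtained by cutting a stack smooth over $X$ with general members of base point free systems. Hence $g^*D$ is reduced. Let $\sM'=g^*\sM$, and let $\sF'_k\subset\sR'$ be the complexes attached to $g^*\Delta$ and $g^*N$. Theorem~\ref{thm.MP}(3), applied on finitely many \'etale charts, gives $F_k\sM'=g^*F_k\sM$ for $k=0,1$.

The trace $g_*\Omega^*_{X'}\to\Omega^*_X$ is $\Omega_X^*$-linear and commutes with $d$. Divided by $\deg g$, it therefore gives a left inverse of the pull back $\sF_k\to g_*\sF'_k$. So the composition
\[ \HH^*(X,\sF_k)\to\HH^*(X',\sF'_k)\to\HH^*(X',\sR') \]
is injective, and it factors through $\HH^*(X,\sR)$.
\end{proof}

The last lemma of this section is used only for the examples.

\begin{lemma}\label{lem.general}
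Let $\mathfrak{b}$ be the base ideal of a linear system on a smooth variety, and assume that the base locus has codimension at least $2$. Then a general member $D$ is reduced and $\me(D)\ge\lct(\mathfrak{b})$.
\end{lemma}

\begin{proof}
Take a log resolution $\mu$ of $\mathfrak{b}$ which is an isomorphism away from the base locus. The fixed part of the pulled back system is the divisor defined by $\mathfrak{b}$, and it is exceptional. By Bertini, the strict transform of $D$ is smooth and transversal to it. Now apply Theorem~\ref{thm.MP}(5).
\end{proof}

\section{Background on DGLAs and calculi}\label{sec.dgla}

A DGLA $(\g,\delta,[-,-])$ is \emph{homotopy abelian} if it is quasi-isomorphic to one with zero bracket. In that case the bracket of $H^*(\g)$ vanishes, and the functor $\Def_\g$ of Maurer-Cartan solutions modulo gauge is smooth.

\begin{lemma}[{\cite[Proposition 4.11]{KKP}, \cite[Lemma 1.10]{IM}}]\label{lem.inj}
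If an $L_\infty$ morphism from $\g$ to a homotopy abelian DGLA is injective in cohomology, then $\g$ is homotopy abelian.
\end{lemma}

Let $(V,\de)$ be a complex. A \emph{calculus} of $\g$ on $V$ is a Cartan homotopy $\bi\colon\g\to\Hom^*(V,V)$, that is, a linear map of degree $-1$ with
\[ [\bi_x,\bi_y]=0,\qquad \bi_{[x,y]}=[\bi_x,[\de,\bi_y]]. \]
Its Lie derivative is $\bl_x=[\de,\bi_x]+\bi_{\delta x}$. For $A\in\Art$ and $x\in\g^1\otimes\m_A$, we have $[[\de,\bi_x],\bi_x]=-\bi_{[x,x]}$, and this operator commutes with $\bi_x$. Therefore
\begin{equation}\label{eq.conj}
e^{-\bi_x}\,\de\, e^{\bi_x}=\de+\bl_x-\bi_{\delta x+\frac12[x,x]}.
\end{equation}

The following criterion is the algebraic content of the proof of \cite[Theorem 4.1]{Ia}; see also \cite{IM} and \cite[Theorem 3.3]{Ia2}.

\begin{lemma}\label{lem.BTT}
Let $\bi$ be a calculus of $\g$ on $V$. Let $V_0\subset V_1\subset V$ be subcomplexes with $\bl_x(V_0)\subset V_0$ and $\bi_x(V_0)\subset V_1$ for all $x$. Assume that $H^*(V_k)\to H^*(V)$ is injective for $k=0,1$, and that
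\[ \bi\colon H^*(\g)\to\Hom^*(H^*(V_0),H^*(V_1/V_0)) \]
is injective. Then $\g$ is homotopy abelian.
\end{lemma}

\begin{proof}
Let $\mathfrak{h}$ be the homotopy fibre of the inclusion of the stabiliser of $V_0$ in $\Hom^*(V,V)$. By \cite[Section 2]{Ia}, $\mathfrak{h}$ is homotopy abelian, it is quasi-isomorphic to $\Hom^*(V_0,V/V_0)[-1]$ as a complex, and there is an $L_\infty$ morphism from $\g$ to $\mathfrak{h}$ inducing $\bi$ in cohomology. The map
\[ H^*(V_1/V_0)=H^*(V_1)/H^*(V_0)\to H^*(V)/H^*(V_0)=H^*(V/V_0) \]
is injective, and so Lemma~\ref{lem.inj} applies.
\end{proof}

Fix an \'etale surjection $U\to X$ with $U$ affine; for a variety, take the disjoint union of a finite affine open cover. All the terms of its \v{C}ech nerve are affine. For a bounded complex of sheaves $\sE$ with quasi-coherent terms, let $TW(\sE)$ be the Thom-Whitney complex of the sections of $\sE$ on this nerve. Its cohomology is $\HH^*(X,\sE)$. The functor $TW$ sends sheaves of DGLAs to DGLAs, and a calculus of sheaves extends, linearly over the polynomial forms on the simplices, to a calculus of the Thom-Whitney complexes \cite[Proposition 4.9]{IM}.

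\section{Deformations of pairs}\label{sec.def}

In this section $D_1,\dots,D_r$ are arbitrary effective divisors. A \emph{deformation} of $(X,D_\bullet)$ over $A\in\Art$ is a flat deformation of $X$, together with flat deformations of all the $D_i$ embedded in it. No local triviality is required. The isomorphism classes form a functor $\Def_{(X,D_\bullet)}$. For $r=1$ it is the deformation functor $\Def_{(X,D)}$ of the closed embedding $D\hookrightarrow X$. For $D_i$ smooth and transversal, it is the functor of locally trivial deformations.

Put $L_i=\Oh_X(D_i)$, with canonical section $s_i$, and $L^w=\bigotimes_i L_i^{w_i}$ for $w\in\Z^r$. Consider the $\Gm^r$-bundle
\[ \rho\colon Y=\Spec_X\bigoplus_{w\in\Z^r}L^w\longrightarrow X. \]
Sections of the $L_i$ are functions on $Y$; in particular, so is $S=s_1+\dots+s_r$. Let $\sA$ be the sheaf on $X$ of invariant vector fields on $Y$. It is an extension of $\Theta_X$ by $\Oh_X^r$, and it is the sheaf of infinitesimal automorphisms of $(X,L_1,\dots,L_r)$. We define a sheaf of DGLAs $\sL$, in degrees $0$ and $1$, by
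\[ \sL^0=\sA,\qquad \sL^1=\bigoplus_iL_i,\qquad [\xi,\sigma]=\xi(\sigma),\qquad \delta\xi=[S,\xi]=-\xi(S), \]
for $\xi\in\sL^0$ and $\sigma\in\sL^1$, with the usual bracket on $\sA$. Dividing by the acyclic subcomplex $\Oh_X^r\to\bigoplus\Oh_Xs_i$, we see that $\sL$ is quasi-isomorphic to $[\Theta_X\to\bigoplus_i\Oh_{D_i}(D_i)]$. We write $\T^j=\HH^j(X,\sL)$. The following fact is standard.

\begin{proposition}\label{prop.control}
There is an isomorphism $\Def_{TW(\sL)}\cong\Def_{(X,D_\bullet)}$.
\end{proposition}

\begin{proof}
Let $U$ be affine and \'etale over $X$. Every deformation of $U$ and of its line bundles is trivial, and a flat deformation of a Cartier divisor is Cartier. So every deformation of $(U,D_\bullet)$ over $A$ is isomorphic to the one given by the zero schemes of sections $s_i+\sigma_i$ on $U\times\Spec A$, with $\sigma\in\sL^1(U)\otimes\m_A$. Every such $\sigma$ solves the Maurer-Cartan equation.

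Since the $s_i$ are not zero divisors, an isomorphism between two such deformations lifts uniquely to the line bundles compatibly with their sections. It is thus an element $e^\xi$, with $\xi\in\sA(U)\otimes\m_A$ and $e^\xi(S+\sigma)=S+\sigma'$. This is the gauge action, because $\delta=[S,-]$. Hence the Deligne groupoid of $\sL(U)\otimes\m_A$ is equivalent to the groupoid of deformations of $(U,D_\bullet)$, compatibly with restrictions.

For a semicosimplicial DGLA in non-negative degrees, the deformation functor of the Thom-Whitney DGLA classifies the descent data in the Deligne groupoids \cite{Hi,FIM}. Here these descent data are the deformations of $(X,D_\bullet)$.
\end{proof}

\section{Obstructions of pairs}\label{sec.obs}

We return to the setting of Section~\ref{sec.hodge} and fix a root $N$ of $\Delta$.

\subsection{A calculus on a twisted de Rham complex}
The bundles $\rho^*L_i$ are canonically trivial. Hence $\rho^*N^\ell$ is trivialised, and $\rho^*N$ has a flat connection $\nabla$. Choose local generators $t_i$ of $L_i$ with $s_i=f_it_i$; they are fibre coordinates on $Y$. Put $\theta_i=dt_i/t_i$ and $\theta=\theta_1\wedge\dots\wedge\theta_r$. Choose a local generator of $N$ whose $\ell$-th power is $\prod t_i^{\ell a_i}$. On $X\setminus D$ this is the generator $f^{-a}$ of Section~\ref{sec.hodge}. On $Y$ we write it as $t^a$, since $\nabla t^a=\sum a_i\theta_i\,t^a$.

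Inside $\rho_*(\Omega^*_Y\otimes\rho^*N)$, consider the part of non-negative weights
\[ \sC=\bigoplus_{w\in\N^r}\ \bigoplus_{j=0}^{n+r}N\otimes L^w\otimes\textstyle\bigwedge^j\sA^\vee,\qquad \de=\nabla-dS\wedge . \]
We place the summand $(w,j)$ in degree $j-r$ and say that it has \emph{level} $|w|+n+r-j$. The operator $\nabla$ lowers the level by one and $dS\wedge$ preserves it. So the summands of level at most $k$ form a subcomplex $\sC_k$. In particular, $\sC_0=N\otimes\omega_X$, in degree $n$.

For $\xi\in\sL^0$, let $\bi_\xi$ be the contraction with $\xi$. For $\sigma\in\sL^1$, let $\bi_\sigma$ be the multiplication by the function $-\sigma$.

\begin{lemma}\label{lem.calculus}
The map $\bi$ is a calculus of $\sL$ on $\sC$. For every $x\in\sL$, we have $\bl_x(\sC_k)\subset\sC_k$ and $\bi_x(\sC_k)\subset\sC_{k+1}$. Moreover, $x\otimes\omega\mapsto\bi_x\omega$ identifies the complex $\sL\otimes N\otimes\omega_X$, placed in degrees $n-1$ and $n$, with $\sC_1/\sC_0$, up to the sign of the differential.
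\end{lemma}

\begin{proof}
Clearly $[\bi_x,\bi_y]=0$. Writing $\Lie_\xi=[\nabla,\bi_\xi]$, we have
\[ [\de,\bi_\xi]=\Lie_\xi-\xi(S),\qquad [\de,\bi_\sigma]=-d\sigma\wedge . \]
For $\xi,\eta\in\sL^0$ and $\sigma,\sigma'\in\sL^1$, it follows that
\begin{align*}
[\bi_\xi,[\de,\bi_\eta]]&=\bi_{[\xi,\eta]}, &
[\bi_\xi,[\de,\bi_\sigma]]&=-\xi(\sigma)=\bi_{[\xi,\sigma]},\\
[\bi_\sigma,[\de,\bi_{\sigma'}]]&=0, &
[\bi_\sigma,[\de,\bi_\xi]]&=\xi(\sigma)=\bi_{[\sigma,\xi]}.
\end{align*}
So $\bi$ is a calculus, with $\bl_\xi=\Lie_\xi$ and $\bl_\sigma=-d\sigma\wedge$. These two operators preserve the level, while $\bi_\xi$ and $\bi_\sigma$ raise it by one.

The summands of level one are $N\otimes\bigwedge^{n+r-1}\sA^\vee\cong\sA\otimes N\otimes\omega_X$ and the $L_i\otimes N\otimes\omega_X$. Finally, for $\omega\in\sC_0$ we have $\de\omega=0$, and so $\de\bi_\xi\omega\equiv-\bi_{\delta\xi}\omega$ modulo $\sC_0$.
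\end{proof}

\begin{proposition}\label{prop.integration}
There is a morphism of complexes $\Phi\colon\sC\to\sR$ which restricts to quasi-isomorphisms $\sC_0\to\sP_0$ and $\sC_1\to\sP_1$.
\end{proposition}

\begin{proof}
Put $(a)_w=\prod_ia_i(a_i+1)\cdots(a_i+w_i-1)$. For a local form $\alpha$ on $X$, define
\[ \Phi(t^{a+w}\,\alpha\wedge\theta)=(a)_w\,f^{-a-w}\alpha, \]
where $f^{-a-w}=f^{-a}\prod f_i^{-w_i}$, and let $\Phi$ vanish on the terms in which some $\theta_i$ is missing. A change of the generators $t_i$ changes each $\theta_i$ by a form on $X$, and $t^w\mapsto \prod f_i^{-w_i}$ is the division by $\prod s_i^{w_i}$. Hence $\Phi$ is globally defined.

We have $dS=\sum_i t_i(df_i+f_i\theta_i)$. Therefore
\[ \Phi\,\de(t^{a+w}\alpha\wedge\theta)=(a)_wf^{-a-w}\Big(d\alpha-\sum_i(a_i+w_i)\frac{df_i}{f_i}\wedge\alpha\Big)=\nabla\,\Phi(t^{a+w}\alpha\wedge\theta). \]
Let $\widehat\theta_i$ be the product of the $\theta_j$ with $j\ne i$. The part of $\de(t^{a+w}\alpha\wedge\widehat\theta_i)$ which contains all the $\theta_j$ is
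\begin{equation}\label{eq.gamma}
\pm\,(a_i+w_i-f_it_i)\,t^{a+w}\alpha\wedge\theta,
\end{equation}
and $\Phi$ kills it. If two of the $\theta_j$ are missing in a term, then one is still missing after applying $\de$. So $\Phi$ is a morphism of complexes.

It maps $\sC_0$ isomorphically onto $\sP_0$. Since $a_i\neq0$, it maps $\sC_1$ onto $\sP_1$. The $f_i$ are pairwise coprime, so a sum $\sum g_i/f_i$ is regular only if every $f_i$ divides $g_i$. Thus the kernel of $\sC_1/\sC_0\to\sP_1/\sP_0$ is
\[ \bigoplus_i t^a\,\Omega^n_X\wedge\widehat\theta_i\longrightarrow\bigoplus_i f_it_i\,t^a\,\Omega^n_X\wedge\theta , \]
which is acyclic by \eqref{eq.gamma}.
\end{proof}

From now on we write $\g=TW(\sL)$, $V=TW(\sC)$ and $V_k=TW(\sC_k)$. Lemma~\ref{lem.calculus} gives a calculus of $\g$ on $V$ with $\bl_x(V_0)\subset V_0$ and $\bi_x(V_0)\subset V_1$. By Proposition~\ref{prop.integration}, $H^*(V_k)=\HH^*(X,\sP_k)$ for $k=0,1$, and $H^*(V_1/V_0)=\HH^*(X,\sP_1/\sP_0)$.

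\subsection{Homotopy abelianity}

\begin{theorem}\label{thm.main}
Let $(X,\Delta=\sum a_iD_i)$ be $1$-log canonical, with $a_i\in(0,1]\cap\Q$, and let $N$ be a root of $\Delta$. If the contraction map
\[ \bi\colon\T^*\to\Hom^*\big(\HH^*(X,\sP_0),\HH^*(X,\sP_1/\sP_0)\big) \]
is injective, then $TW(\sL)$ is homotopy abelian.
\end{theorem}

\begin{proof}
For $k=0,1$ we have $\sP_k=\sF_k$. By Theorem~\ref{thm.strict}, the composition
\[ \HH^*(X,\sP_k)=H^*(V_k)\to H^*(V)\xrightarrow{\ \Phi\ }\HH^*(X,\sR) \]
is injective, and so is its first arrow. We conclude by Lemma~\ref{lem.BTT}.
\end{proof}

\begin{remark}
Take $D$ smooth, $r=1$, $a=1$ and $N=\Oh_X(D)$. Up to shifts, $\sL$, $\sP_0$ and $\sP_1/\sP_0$ are then quasi-isomorphic to $\Theta_X(-\log D)$, $\Omega^n_X(\log D)$ and $\Omega_X^{n-1}(\log D)$, and we recover \cite[Theorem 4.1]{Ia} over $\C$.
\end{remark}

\begin{corollary}\label{cor.CY}
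If $(X,\Delta)$ is $1$-log canonical and $K_X+\Delta\sim_\Q0$, then $TW(\sL)$ is homotopy abelian and $\Def_{(X,D_\bullet)}$ is smooth. This applies when $D$ is reduced, $K_X+aD\sim_\Q0$ with $0<a\le1$, and $\me(D)\ge1+a$.
\end{corollary}

\begin{proof}
Take $N=\omega_X^{-1}$, and let $\Omega\in V_0^n$ be the cocycle given by the section $1$ of $N\otimes\omega_X=\Oh_X$. By Lemma~\ref{lem.calculus}, the map $x\mapsto\bi_x\Omega$ induces isomorphisms
\begin{equation}\label{eq.iso}
\T^j\cong H^{n-1+j}(V_1/V_0).
\end{equation}
So the contraction map is injective. Apply Theorem~\ref{thm.main}, Proposition~\ref{prop.control} and Example~\ref{ex.1lc}.
\end{proof}

\subsection{Obstructions for worse singularities}
When the pair is not $1$-log canonical, the obstructions come from the difference between the pole order filtration and the Hodge filtration. This difference is measured by the sheaf $\sQ$ of Definition~\ref{def.1lc}.

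\begin{theorem}\label{thm.obs}
Assume that $K_X+\Delta\sim_\Q0$ and that $(X,\Delta)$ is log canonical outside a finite set. If $H^1(X,\sQ)=0$, then $\Def_{(X,D_\bullet)}$ is smooth.
\end{theorem}

\begin{proof}
Take $N$ and $\Omega$ as in the previous proof; note that \eqref{eq.iso} holds for any singularities. The complex $\sP_0/\sF_0$ is a sheaf with finite support in degree $n$. The complex $\sP_1/\sF_1$ consists of a sheaf with finite support in degree $n-1$, and of $\sQ$ in degree $n$. Hence $\HH^{n+1}(X,\sP_k/\sF_k)=0$, and $\HH^{n+1}(X,\sF_k)\to\HH^{n+1}(X,\sP_k)$ is surjective for $k=0,1$. By Theorem~\ref{thm.strict}, the map $\HH^{n+1}(X,\sP_k)\to\HH^{n+1}(X,\sR)$ is then injective. Using $\Phi$, we obtain that
\begin{equation}\label{eq.inj}
H^{n+1}(V_k)\to H^{n+1}(V)\quad\text{is injective for } k=0,1.
\end{equation}

Let $x\in\g^1\otimes\m_A$ be a Maurer-Cartan element. A \emph{volume form} for $x$ is an element $\Omega_x\in V_0^n\otimes A$ which lifts $\Omega$ and satisfies $(\de+\bl_x)\Omega_x=0$. Suppose that $x$ has a volume form, and let $B\to A$ be a surjection in $\Art$ whose kernel $I$ satisfies $\m_BI=0$. Choose any liftings $\tilde x\in\g^1\otimes\m_B$ of $x$ and $\widetilde\Omega\in V_0^n\otimes B$ of $\Omega_x$, and put
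\[ h=\delta\tilde x+\tfrac12[\tilde x,\tilde x]\in\g^2\otimes I,\qquad
\eta=(\de+\bl_{\tilde x})\widetilde\Omega\in V_0^{n+1}\otimes I. \]
The element $h$ is a cocycle, and its class is the obstruction to lifting $x$. Since $\m_BI=0$, Equation~\eqref{eq.conj} gives
\[ \de\big(e^{\bi_{\tilde x}}\widetilde\Omega\big)=e^{\bi_{\tilde x}}\big(\eta-\bi_h\widetilde\Omega\big)=\eta-\bi_h\Omega . \]
The complex $V\otimes I$ is a direct summand of $V\otimes B$. Therefore
\begin{equation}\label{eq.exact}
\eta-\bi_h\Omega\in V_1^{n+1}\otimes I\quad\text{is a coboundary in } V\otimes I.
\end{equation}

Suppose first that $\tilde x$ is itself a Maurer-Cartan element, so that $h=0$. By \eqref{eq.exact} and \eqref{eq.inj} with $k=0$, we have $\eta=\de v$ for some $v\in V_0^n\otimes I$. Then $\widetilde\Omega-v$ is a volume form for $\tilde x$. By induction on the length of the base ring, every Maurer-Cartan element has a volume form.

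Hence \eqref{eq.exact} holds for every $x$ and every lifting $\tilde x$. By \eqref{eq.inj} with $k=1$, the element $\eta-\bi_h\Omega$ is a coboundary in $V_1\otimes I$. So $\bi_h\Omega$ is a coboundary in $(V_1/V_0)\otimes I$, and \eqref{eq.iso} shows that the class of $h$ is zero. Thus $x$ lifts to $B$.
\end{proof}

\begin{corollary}\label{cor.finite}
If $K_X+\Delta\sim_\Q0$ and $(X,\Delta)$ is $1$-log canonical outside a finite set, then $\Def_{(X,D_\bullet)}$ is smooth. In particular, $\Def_{(X,D)}$ is smooth for every reduced $D\in|-mK_X|$, $m\ge1$, with isolated singularities.
\end{corollary}

\begin{proof}
The sheaves $\Oh_X/I_0(\Delta)$ and $\sQ$ have finite support. For the last statement, take $\Delta=\frac1mD$.
\end{proof}

\begin{remark}
In Corollary~\ref{cor.finite} the DGLA need not be homotopy abelian. For a cuspidal cubic in $\PP^2$, the group $\Gm$ of automorphisms acts non-trivially on $\T^1$, and so $[\T^0,\T^1]\ne0$.
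\end{remark}

\section{Application to divisors in Calabi-Yau varieties}\label{sec.zero}

Proposition~\ref{prop.integration} requires positive weights. We reach the weight $a=0$ by passing to a $\PP^2$-bundle, which raises both the weight and the minimal exponent by one. A similar use of a $\PP^1$-bundle, for line bundles in place of divisors, is made in \cite{IM2}.

\begin{theorem}\label{thm.zero}
Assume that $K_X\sim_\Q0$, and let $D$ be a reduced divisor with $\me(D)\ge1$, i.e., such that $(X,D)$ is log canonical. Then $TW(\sL)$ is homotopy abelian.
\end{theorem}

\begin{proof}
Let $L=\Oh_X(D)$, with section $s$. Let $\pi\colon X'\to X$ be the projective bundle with $\pi_*\Oh(1)=\Oh_X\oplus L^{-1}\oplus\Oh_X$. The three summands give coordinates $u,w\in H^0(\Oh(1))$ and $v\in H^0(\Oh(1)\otimes\pi^*L)$. Put
\[ D_1'=\{uv-sw^2=0\},\qquad D_2'=\{w=0\}. \]
Then $K_{X'}+D'_1+D'_2\sim\pi^*K_X\sim_\Q0$. Near $D_2'$ the two divisors are smooth and transversal. Away from $D_2'$, the divisor $D_1'$ has local equation $uv-f$, and it can be singular only where $u=v=f=0$. At such a point its minimal exponent is $1+\me_x(D)\ge2$, because the minimal exponent is additive for sums of functions in separate variables \cite{Sa2}. So $(X',D_1'+D_2')$ is $1$-log canonical. If $\sL'$ is the sheaf of DGLAs of $(X',D'_1,D'_2)$, then $TW(\sL')$ is homotopy abelian by Corollary~\ref{cor.CY}.

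The infinitesimal automorphisms of $(X,L)$ act on $X'$, on $L'_1=\Oh(2)\otimes\pi^*L$ and on $L_2'=\Oh(1)$, and they annihilate $u$, $v$ and $w$. Together with $\sigma\mapsto(-\sigma w^2,0)$, this defines a morphism of sheaves of DGLAs $\sL\to\pi_*\sL'$. We claim that it splits as a morphism of complexes.

Let $\Gm$ act on $u,v,w$ with weights $1,-1,0$. The action fixes both equations, so the invariant part of $\pi_*\sL'$ is a direct summand. In degree $1$ this part is $L\,w^2\oplus\Oh_X\,uv\oplus\Oh_X\,w$. In degree $0$ it is an extension of $\Theta_X$ by the free module on $u\de_u$, $v\de_v$, $\varepsilon_1$, $\varepsilon_2$, where $\varepsilon_i$ is the identity of $L_i'$. The identity of $L$, as a section of $\sA$, maps to $\varepsilon_1-v\de_v$. Hence the invariant part is the direct sum of $\sL$ and of the subcomplex
\[ \Oh_X\,u\de_u\oplus\Oh_X\,v\de_v\oplus\Oh_X\,\varepsilon_2\longrightarrow\Oh_X\,uv\oplus\Oh_X\,w . \]
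This proves the claim.

The terms of $\sL'$ have no higher direct images under $\pi$. Choosing for $X'$ an affine cover which refines the pull back of the cover of $X$, we get a morphism $TW(\sL)\to TW(\sL')$ which is injective in cohomology. Lemma~\ref{lem.inj} ends the proof.
\end{proof}

\section{Optimality of the bounds}\label{sec.examples}

In this section $r=1$ and $L=\Oh_X(D)$, with section $s$. There is an exact sequence
\begin{equation}\label{eq.les}
\T^{j}\to H^{j}(X,\sA)\xrightarrow{\ \xi\mapsto\xi(s)\ } H^{j}(X,L)\xrightarrow{\ \iota\ }\T^{j+1}.
\end{equation}
Since $\sL^1$ is an abelian ideal of $\sL$, if $\tau\in\T^i$ has image $\xi\in H^i(X,\sA)$ and $\sigma\in H^j(X,L)$, then
\begin{equation}\label{eq.bracket}
[\tau,\iota(\sigma)]=\pm\,\iota(\xi(\sigma)).
\end{equation}

\subsection{Projective bundles over weighted projective spaces}
Let $a\in(0,1]\cap\Q$. Choose $p\ge2$ and positive integers $c_1=1,c_2,\dots,c_p$, and put $b=\sum c_j$. Choose integers $d\ge b$ and $e$ such that
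\begin{equation}\label{eq.param}
k=ad\in\Z,\qquad q=ae-k-2\in\Z_{\ge0},\qquad c_j\mid e-d,\qquad c_j\mid be-d
\end{equation}
for all $j$. Note that $k\ge1$ and $e\ge d+2$. Consider variables with the following bidegrees:
\[
\begin{array}{c|c|c|c}
x_j\ (1\le j\le p) & z & y_1,\dots,y_k & w_0,\dots,w_q\\ \hline
(c_j,0) & (-b,1) & (-1,1) & (0,1)
\end{array}
\]
Let $X$ be the toric orbifold $[(\C^p\setminus0)\times(\C^{k+q+2}\setminus0)/\Gm^2]$. It is a projective bundle over the stack $\PP(c_1,\dots,c_p)$, and it is a manifold if all $c_j=1$. Put $L=\Oh(-d,e)$. The sum of the degrees of the variables is $(-k,k+q+2)=a(-d,e)$. So $K_X+aD\sim_\Q0$ for every $D\in|L|$.

For $h\ge0$, pushing forward to $\PP(c_1,\dots,c_p)$ shows that $\Oh(j,h)$ has cohomology only in degrees $0$ and $p-1$. A basis of $H^{p-1}$ is given by the Laurent monomials of bidegree $(j,h)$ in which every $x_i$ has negative exponent and the other variables have non-negative exponents.

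Let $\Lambda\subset H^0(X,L)$ be spanned by the monomials which either do not contain $z$, or contain some $x_j$.

\begin{proposition}\label{prop.bracket}
For every non-zero $s\in\Lambda$, the bracket $\T^{p-1}\times\T^1\to\T^p$ is not zero. If $p=2$, then $(X,D)$ is obstructed.
\end{proposition}

\begin{proof}
The derivations of bidegree $(0,0)$ in the homogeneous coordinates form the sheaf $\bigoplus_v\Oh(\deg v)\,\de_v$, where $v$ runs over the variables. By the Euler sequence, this sheaf surjects onto $\sA$ with kernel $\Oh_X$, and $\Oh_X$ has no higher cohomology. Since $b\ge2$, only the summand $v=z$ has a non-zero $H^{p-1}$. Thus $H^{p-1}(X,\sA)$ is spanned by the classes
\[ \xi_i=\frac{w_i}{x_1\cdots x_p}\,\frac{\de}{\de z},\qquad 0\le i\le q. \]
Every monomial of $\de s/\de z$ contains some $x_j$, so $\xi_i(s)=0$ in $H^{p-1}(X,L)$. By \eqref{eq.les}, the class $\xi_0$ lifts to some $\tau\in\T^{p-1}$, and $\iota$ is injective on $H^{p-1}(X,L)$. For the section $\sigma=z\,y_1^{d-b}w_0^{e-d+b-1}$ of $L$, we have
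\[ \xi_0(\sigma)=\frac{y_1^{d-b}w_0^{e-d+b}}{x_1\cdots x_p}\ne0\quad\text{in } H^{p-1}(X,L). \]
Hence $[\tau,\iota(\sigma)]\ne0$ by \eqref{eq.bracket}.

If $p=2$, the bracket is a non-zero symmetric bilinear map on $\T^1$. So $[\gamma,\gamma]\ne0$ for some $\gamma\in\T^1$, and this first order deformation does not extend to second order.
\end{proof}

\begin{proposition}\label{prop.exponent}
For general $s\in\Lambda$, the divisor $D$ is reduced and it is smooth outside $Z=\{z=y_1=\dots=y_k=0\}$. If moreover $d=b$, then $\me(D)\ge1+a-1/d$.
\end{proposition}

\begin{proof}
The space $\Lambda$ contains the monomials $x_j^{(e-d)/c_j}y_i^e$ and $x_j^{(be-d)/c_j}z^e$. So its base locus lies in $Z$, which has codimension $k+1\ge2$. The first claim follows from Bertini's theorem.

Let $d=b$. Then $\Lambda$ also contains $x_1zy_lw_i^{e-2}$, and $y^\beta w_i^{e-d}$ for $|\beta|=d$. The locus $Z$ is covered by the \'etale charts $\{x_j=w_i=1\}\cong\C^n$. On each of them the base ideal contains
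\[ \mathfrak{a}=(y_1,\dots,y_k)^d+x_1z\,(y_1,\dots,y_k). \]
By \cite{Ho}, $\lct(\mathfrak{a})$ is the minimum of the sum of the weights of the coordinates, over the non-negative weights for which every generator has weight at least $1$. Let $\lambda$ be the least weight of the $y_l$. Then $\lambda\ge1/d$, and $x_1z$ has weight at least $1-\lambda$. So the sum is at least
\[ k\lambda+1-\lambda\ \ge\ 1+\frac{k-1}{d}\ =\ 1+a-\frac1d. \]
We conclude by Lemma~\ref{lem.general}.
\end{proof}

\subsection{Calabi-Yau manifolds}

\begin{proposition}\label{prop.zero}
For every $p\ge3$, there are a projective manifold $X$ with trivial canonical bundle and a reduced divisor $D$ with $\me(D)\ge1-1/p$, such that the bracket $\T^1\times\T^{p-1}\to\T^p$ is not zero.
\end{proposition}

\begin{proof}
Let $P$ be the projective bundle over $\PP^{p-1}$ with base coordinates $x_1,\dots,x_p$ of bidegree $(1,0)$, and fibre coordinates $y_1,\dots,y_p$ of bidegree $(-1,1)$ and $w_0,w_1$ of bidegree $(0,1)$. Then $\omega_P^{-1}=\Oh(0,p+2)$, and $\Oh(0,1)$ is globally generated. The form $g=\sum x_jy_j$ defines a projective subbundle, on which $\Oh(0,1)$ is big. For a general form $G$ of bidegree $(0,p+1)$, the variety $X=\{g=G=0\}$ is therefore smooth and connected, of dimension $2p-2$, with $\omega_X\cong\Oh_X$.

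The subscheme $Z=X\cap\{y=0\}$ is a disjoint union of $p+1$ copies of $\PP^{p-1}$, on which $w_0\ne0$. Let $L=\Oh(-p,p)$, and let $s$ be a general form of degree $p$ in the $y_j$. These forms have base ideal $\mathcal{I}_Z^p$ on $X$, and $Z$ has codimension $p-1$. By Lemma~\ref{lem.general}, $D=\{s=0\}$ is reduced and $\me(D)\ge(p-1)/p$.

We use \v{C}ech cochains for the cover $\{x_j\neq0\}$ of $P$. Let $v=w_0^{p-1}/(x_1\cdots x_p)$. In each term of $gv$, one of the $x_j$ cancels from the denominator. So $gv$ is the coboundary of a $(p-2)$-cochain $\tilde\sigma$ of $L$ on $P$, and $\tilde\sigma|_X$ defines a class $\sigma\in H^{p-2}(X,L)$.

Replacing $g$ by $g-\varepsilon w_0$, with $\varepsilon^2=0$, and keeping $G$ and $s$, we get a first order deformation $\tau\in\T^1$. Let $\xi\in H^1(X,\sA)$ be its image. Up to sign, $\xi(\sigma)$ is the obstruction to extending $\sigma$ to this deformation. There the coboundary of $\tilde\sigma$ equals $\varepsilon w_0v$, and so
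\[ \xi(\sigma)=\pm\frac{w_0^p}{x_1\cdots x_p}\in H^{p-1}(X,L). \]
On each component of $Z$, this class restricts to a generator of $H^{p-1}(\PP^{p-1},\Oh(-p))$. On the other hand $s\in\mathcal{I}_Z^2L$, so the image of $H^{p-1}(X,\sA)$ in \eqref{eq.les} restricts to zero on $Z$. Therefore $\iota(\xi(\sigma))\ne0$, and we conclude by \eqref{eq.bracket}.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm.sharp}
Let $a\in[0,1]\cap\Q$ and $\epsilon>0$. Among the pairs with $D$ reduced, $K_X+aD\sim_\Q0$ and $\me(D)>1+a-\epsilon$, there is:
\begin{enumerate}
\item one with $X$ a projective manifold and $TW(\sL)$ not homotopy abelian;
\item if $a>0$, one with $X$ a projective orbifold and $\Def_{(X,D)}$ not smooth.
\end{enumerate}
Moreover, for every $m\ge1$ there is an obstructed pair with $X$ a smooth projective fourfold and $D\in|-mK_X|$ smooth outside a curve.
\end{theorem}

\begin{proof}
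For $a=0$, use Proposition~\ref{prop.zero} with $p>1/\epsilon$.

Let $a>0$. Choose $d\ge2$ with $ad\in\Z$ and $d>1/\epsilon$, and an integer $e'$ such that $ae'$ is an integer $\ge2$. Put $e=d+(d-1)e'$. For (1), take $p=d$ and all $c_j=1$. For (2), take $p=2$ and $(c_1,c_2)=(1,d-1)$. In both cases $b=d$, and \eqref{eq.param} holds because $e\equiv d\equiv1$ modulo $d-1$. Now apply Propositions~\ref{prop.bracket} and~\ref{prop.exponent} to a general $s\in\Lambda$.

For the last statement, take $a=1/m$, $p=2$, $c_1=c_2=1$, $d=2m$ and $e=4m$. Then $k=2$ and $q=0$, so $X$ is a $\PP^3$-bundle over $\PP^1$, $L=\omega_X^{-m}$ and $Z\cong\PP^1$. The same two propositions apply.
\end{proof}

\begin{remark}
For $m=1$, the divisor in the last example is the obstructed Calabi-Yau threefold of \cite{Gr}.
\end{remark}

\begin{example}
Take $a=1/2$, $p=b=d=2$ and $e=6$, so that $X$ is a $\PP^2$-bundle over $\PP^1$. Let $s=x_1zy_1G\in\Lambda$, with $G$ a general section of the globally generated bundle $\Oh(0,4)$. Then $D\in|-2K_X|$ has simple normal crossings and $(X,\frac12D)$ is Kawamata log terminal, but $\Def_{(X,D)}$ is not smooth by Proposition~\ref{prop.bracket}. So the phenomenon of \cite{FPR} is not confined to anticanonical divisors.
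\end{example}

\end{document}
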